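\documentclass[onecolumn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\eu}{\epsilon_{\mathrm u}}
\newcommand{\eM}{\epsilon_{\mathrm M}}
\newcommand{\PB}{P_{\mathrm B}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\title{Peeling Algorithm on Spatially Coupled LDPC Codes:\\ The Scaling Exponent Is Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear code can be decoded on the erasure channel by repeatedly solving a parity check that has a single unknown bit.
On spatially coupled low-density parity-check codes, this peeling algorithm approaches the capacity as the parameters grow.
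Heuristic arguments predict that a gap $\gamma$ requires a block length of about $\gamma^{-3}$.
In this work, we prove this prediction for every fixed regular ensemble in which coupling raises the threshold.
The least block length at which both the rate and the erasure probability are within $\gamma$ of their limits is $\Theta(\gamma^{-3}\log(1/\gamma))$.
If the degrees and the coupling width grow polylogarithmically, the same codes come within $\gamma$ of the capacity at block length $\gamma^{-3}\,\mathrm{polylog}(1/\gamma)$.
For this, we show that threshold saturation is exponentially fast in the coupling width.
Differential equations are too coarse for the analysis, because the length of the chain grows polynomially.
We use instead random labels and exponential tail bounds, together with a comparison with decoding fronts.
\end{abstract}

\section{Introduction}
The peeling algorithm is the standard decoder of low-density parity-check (LDPC) codes on the binary erasure channel~\cite{luby}.
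Spatial coupling~\cite{fz,lscz} places the nodes of the code on a chain of $L$ positions with $M$ bits each, and allows edges only between positions at distance less than $w$.
Decoding then starts at the two ends and moves inward.
As $w$ grows, the threshold tends to the maximum a posteriori (MAP) threshold of the uncoupled code~\cite{kru,yjnp}.
The same construction is used in hashing~\cite{walzer}.
These theorems let $M\to\infty$ first, and they do not tell how long the code must be.
In this work, we determine the order of the required length.

For uncoupled ensembles of length $n$, the gap to the threshold is of order $n^{-1/2}$, and precise scaling laws are known~\cite{amru,dm}.
For coupled ensembles, Olmos and Urbanke~\cite{ou} obtained a scaling law by modelling the number of degree-one checks as an Ornstein--Uhlenbeck process (see also the refinement~\cite{sbg} and the survey~\cite{qiu}).
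This model is not derived rigorously.
It suggests that fluctuations cost about $M^{-1/2}$ in erasure probability, while the ends of the chain cost about $1/L$ in rate.
Balancing the two gives a gap of $n^{-1/3}$, i.e., the scaling exponent $3$.
This value is quoted as a heuristic in~\cite{mhu,fhmv}, and we know of no proof of either the upper or the lower bound.

Density evolution does not apply, since the number of iterations grows polynomially with $M$.
Wormald's method~\cite{wormald} is not accurate enough, since its error bound grows exponentially with the time horizon.
Moreover, the counts to be followed range from $0$ behind the decoding front to $\Theta(M)$ ahead of it.
Mori and Watanabe~\cite{mw} treated similarly unbalanced counts by removing the stopping rule from the peeling chain and following its moment generating function step by step.
A similar recursion appears in Section~\ref{sec:gen}.
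We work at every position of the chain, and obtain errors that do not accumulate in time.
The ingredients have the following origins.
The labels and lines of Section~\ref{sec:evo} adapt the cut-off line of Kim~\cite{kim} and the death process of Janson and Luczak~\cite{jl}.
Lowering a front slightly to gain a margin is the device of Fife and McLeod~\cite{fm}.
The potential function is that of~\cite{yjnp}, and fronts of the continuum recursion were constructed in~\cite{wave}.
The converse hides two noisy stretches in the channel by the second moment argument of detection theory~\cite{abdl}.

\section{Main results}
We consider the randomized coupled ensemble of~\cite{kru} in the socket form of~\cite{yjnp}.
\begin{definition}[Coupled ensemble]
Let $3\le l<r$, and let $w,L,M$ be positive integers such that $m:=lM$ is divisible by $r$ and by $w$.
Each position $i\in\Z$ has $M$ variable nodes with $l$ sockets each.
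These $m$ sockets are split uniformly at random into $w$ groups of equal size, which are directed to the positions $i,\dotsc,i+w-1$.
Each position $j\in\{1,\dotsc,L+w-1\}$ has $m/r$ check nodes with $r$ sockets each.
These are matched uniformly at random with the $m$ variable sockets directed to $j$.
All the choices are independent.
The variables outside the positions $1,\dotsc,L$ are fixed to zero.
\end{definition}
The block length is $n:=LM$, and the design rate is $1-\frac lr-\frac{l(w-1)}{rL}$.
Let $\PB(\eps)$ be the probability, over the graph and the channel, that the peeling algorithm leaves some bit unrecovered when each bit is erased independently with probability $\eps$.

Put $g(x):=1-(1-x)^{r-1}$.
For $y\in[0,1]^\Z$ and a profile $\bm\eps\in[0,1]^\Z$ of erasure probabilities, the density evolution map $T_{\bm\eps}$ is defined by
\begin{equation*}
\bar y_i:=\frac1w\sum_{d=0}^{w-1}y_{i+d},\qquad
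F_{\bm\eps}(y)_j:=\frac1w\sum_{d=0}^{w-1}\eps_{j-d}\,\bar y_{j-d}^{\,l-1},\qquad
T_{\bm\eps}(y)_j:=g\bigl(F_{\bm\eps}(y)_j\bigr).
\end{equation*}
We write $T_\eps$ if the profile equals $\eps$ everywhere, and $T_{\eps,L}$ if it equals $\eps$ on $\{1,\dotsc,L\}$ and $0$ elsewhere.
The threshold $\eps^{(L)}$ of the chain is the supremum of the $\eps\in[0,1]$ for which $0$ is the only fixed point of $T_{\eps,L}$.
It is nonincreasing in $L$.
Let $\eps^*:=\lim_{L\to\infty}\eps^{(L)}$, and let $\eu$ be the threshold of the uncoupled ensemble, i.e., of the case $w=1$.

\begin{theorem}\label{thm:success}
There is an absolute constant $C$ such that, for all $l,r,w,L,M$,
\begin{equation*}
\eps\le\eps^{(L)}-Cr^6w^2\sqrt{\frac{\log n}{M}}
\quad\text{implies}\quad
\PB(\eps)\le(rw\log n)^C\,\frac LM.
\end{equation*}
\end{theorem}
\begin{theorem}\label{thm:failure}
Fix $l,r,w$ with $\eps^*>\eu$, and fix $\alpha\in(0,1]$.
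There is $c>0$ such that $\PB(\eps)\to1$ as $M\to\infty$, uniformly over $L\ge M^\alpha$ and $\eps\ge\eps^*-c\sqrt{(\log M)/M}$.
\end{theorem}
Thus, for $M^\alpha\le L\le M^{1-\alpha}$, the waterfall lies below the asymptotic threshold by $\Theta(\sqrt{(\log M)/M})$.
This gives the scaling exponent, together with a logarithmic factor.
\begin{corollary}\label{cor:exp}
Fix $l,r,w$ with $\eps^*>\eu$, and fix $\delta\in(0,1)$.
Let $n(\gamma)$ be the least block length, over all $L$ and $M$, for which the design rate is at least $1-l/r-\gamma$ and $\PB(\eps^*-\gamma)\le\delta$.
Then $n(\gamma)=\Theta(\gamma^{-3}\log(1/\gamma))$ as $\gamma\to0$.
\end{corollary}
To reach the capacity, the parameters $l,r,w$ must grow.
Let $G(y):=\int_0^yg^{-1}(v)\,dv$, and let $\eM:=\min_{0<y\le1}lG(y)/y^l$ be the Maxwell threshold, which is the usual formula for the MAP threshold~\cite{kru,yjnp}.
The bounds on $\eM-\eps^*$ in~\cite{kru,yjnp} decay polynomially in $w$, while the numerical results of~\cite{kru} suggest an exponential decay.
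We prove the latter.
\begin{theorem}\label{thm:sat}
For all $l,r,w$, we have $\eps^*\ge\eM-2000\,r^6\exp\{-w/(100r^3)\}$.
\end{theorem}
Since $\eM>\eu$ (Appendix~\ref{apx:sat}), the hypothesis $\eps^*>\eu$ holds for all sufficiently large $w$.
\begin{corollary}\label{cor:cap}
Fix a rational $R\in(0,1)$.
For every small $\gamma>0$, there is a coupled ensemble with degrees $O(\log(1/\gamma))$, design rate at least $R-\gamma$ and block length $\gamma^{-3}\,\mathrm{polylog}(1/\gamma)$ for which $\PB(1-R-\gamma)\le\gamma\,\mathrm{polylog}(1/\gamma)$.
\end{corollary}
The converse in Corollary~\ref{cor:exp} is for fixed $l,r,w$, and we do not prove a converse for Corollary~\ref{cor:cap}.
We also do not determine the constants in the law of~\cite{ou}.
Theorem~\ref{thm:sat} is proved in Appendix~\ref{apx:sat}, and the corollaries in Appendix~\ref{apx:cor}.

\section{Peeling algorithm, stopping sets and subsolutions}
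As usual, edges are counted with multiplicity.
\begin{definition}[Peeling algorithm]
A variable node is \emph{hidden} if it is erased and not yet recovered.
While some check node has exactly one edge to the hidden nodes, the hidden node on this edge is recovered.
\end{definition}
\begin{definition}[Stopping set~\cite{di}]
A set of variable nodes in the positions $1,\dotsc,L$ is a \emph{stopping set} if no check node has exactly one edge to it.
It is \emph{$D$-sparse} if at most $D$ of its sockets are directed to each position.
\end{definition}
The algorithm ends at the largest stopping set inside the erased set.
Hence $\PB$ is nondecreasing in $\eps$.
It is also nondecreasing in $L$, since revealing the last positions gives a shorter chain.

The deterministic counterpart of a stopping set is a \emph{subsolution} of a map $T$, i.e., a vector $y\in[0,1]^\Z$ with $y\le T(y)$.
The map $T_{\bm\eps}(y)$ is nondecreasing in $y$ and in $\bm\eps$.
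Therefore a supremum of subsolutions is a subsolution, and the iterates of a subsolution are subsolutions that increase to a fixed point.
In particular, $T_{\eps,L}$ has no nonzero subsolution if $\eps<\eps^{(L)}$.
The function $g$ is increasing and $r$-Lipschitz on $[0,1]$, and $x\le g(x)\le rx$.

On constant vectors, $T_\eps$ acts as $\phi(y):=g(\eps y^{l-1})$.
Note that $\phi(y)\le y/2$ for $y\le1/(2r)$.
With $x=\eps y^{l-1}$, we have
\begin{equation*}
\frac{d\log\phi}{d\log y}=\frac{(l-1)(r-1)}{\sum_{k=0}^{r-2}(1-x)^{-k}},
\end{equation*}
so $\log(\phi(y)/y)$ is strictly concave in $\log y$.
Hence, for $\eu<\eps<1$, the map $\phi$ has exactly two positive fixed points $y_-<y_+$.
The inequality $\phi(y)>y$ holds exactly between them, and $\phi'(y_-)>1>\phi'(y_+)$.

\section{Analysis of stopping sets}
In this section, we reduce Theorems~\ref{thm:success} and~\ref{thm:failure} to two statements on the dynamics of the algorithm.
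Sparse stopping sets are excluded by a first moment bound, which is given in Appendix~\ref{apx:sparse}.
\begin{lemma}[Sparse stopping sets]\label{lem:sparse}
For $D\ge1$, the graph has a nonempty $D$-sparse stopping set with probability at most $4w^2(8rD)^3L/M$.
\end{lemma}
The next two lemmas are deterministic, and are proved in Appendix~\ref{apx:det}.
The first says that an additive error is compensated by a proportional change of the erasure probability.
Throughout the paper, $A:=16r^3$.
\begin{lemma}[Absorption of errors]\label{lem:abs}
Let $q>0$, $j\in\Z$ and $y,z\in[0,1]^\Z$, with $z_k\ge y_k-q$ for $|k-j|<w$.
Suppose that every $i\in\{j-w+1,\dotsc,j\}$ satisfies one of the following:
\textup{(a)} $\eps_i=0$;
\textup{(b)} $\eps'_i\ge\eps_i+Aq$;
\textup{(c)} $\bar y_i\le1/(16r^2)$ and $\eps'_i\ge\eps_i-q/(16r)$.
Then $T_{\bm\eps'}(z)_j\ge T_{\bm\eps}(y)_j-q/8$.
\end{lemma}
\begin{lemma}[Front at the threshold]\label{lem:front}
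If $\eu<\eps^*<1$, then $T_{\eps^*}$ has a nondecreasing subsolution $Y$ with $Y_j\to0$ as $j\to-\infty$ and $Y_j\to y_+$ as $j\to\infty$.
\end{lemma}
The following two theorems are proved in Section~\ref{sec:evo}.
\begin{theorem}\label{thm:terminal}
There is an absolute constant $C$ with the following property.
If $rw\le M$ and $\eps\le\eps^{(L)}-Cr^6w^2\sqrt{(\log n)/M}$, then with probability at least $1-1/n$ the algorithm ends at a $(Cr^6w^4\log n)$-sparse stopping set.
\end{theorem}
Theorem~\ref{thm:success} follows from Theorem~\ref{thm:terminal} and Lemma~\ref{lem:sparse}, since it is trivial for $rw>M$.
The algorithm recovers at most one bit per check node.
So Theorem~\ref{thm:success} with $M\to\infty$ gives $\eps^{(L)}\le\frac lr\cdot\frac{L+w-1}L$, and hence $\eps^*\le l/r<1$.
This bound is used below, but not in the proof of Theorem~\ref{thm:terminal}.

\begin{theorem}\label{thm:bump}
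Fix $l,r,w$ with $\eps^*>\eu$.
There are a finite interval $I\subset\Z$ and a constant $c_0>0$ with the following property.
Fix $\kappa>0$ and $\alpha\in(0,1]$, and put $q:=\kappa\sqrt{(\log M)/M}$ and $L:=\lceil M^\alpha\rceil$.
Let $p\in[L/5,2L/5]$ and $p'\in[3L/5,4L/5]$ be integers.
Let the erasure probability be $\eps^*+2Aq$ at the positions in $p+I$ and in $p'-w+1-I$, and $\eps^*-c_0q$ at the other positions of the chain.
Then the algorithm fails with probability tending to $1$ as $M\to\infty$, uniformly in $p$ and $p'$.
\end{theorem}
That is, two stretches of bounded length with slightly more erasures stop the two fronts.
A long chain contains such stretches by chance.
\begin{proof}[Proof of Theorem~\ref{thm:failure}]
By monotonicity, we may take $L=\lceil M^\alpha\rceil$ and $\eps=\eps^*-c_0q$, where $\kappa$ is chosen below.
Fix $J=\Theta(L)$ admissible values of $p$ for which the sets $p+I$ are disjoint, and do the same for $p'$.
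Draw $p$ and $p'$ from these values uniformly and independently, and use the channel of Theorem~\ref{thm:bump}.
The resulting erasure pattern has density $\Lambda\Lambda'$ with respect to the memoryless channel with parameter $\eps$.
Here $\Lambda$ and $\Lambda'$ are independent, and $\Lambda=J^{-1}\sum_p\Lambda_p$, where $\Lambda_p$ is the likelihood ratio of the bits in $p+I$.
The $\Lambda_p$ are independent with mean $1$, and
\begin{equation*}
\E[\Lambda_p^2]=\left(1+\frac{(2A+c_0)^2q^2}{\eps(1-\eps)}\right)^{M|I|}\le M^{C\kappa^2}
\end{equation*}
for large $M$, with $C$ independent of $\kappa$.
Choose $\kappa$ with $C\kappa^2\le\alpha/2$.
Then $\mathrm{Var}(\Lambda)\le M^{\alpha/2}/J\to0$, and the same holds for $\Lambda'$.
So the total variation distance between the two channels tends to $0$, and Theorem~\ref{thm:bump} gives $\PB(\eps)\to1$.
\end{proof}

\section{Evolution of the residual graph in the peeling algorithm}\label{sec:evo}
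\subsection{The Markov chain}
In this section, the bits at position $i$ are erased with an arbitrary probability $\eps_i$, where $\eps_i=0$ outside $\{1,\dotsc,L\}$.
We write $F$ and $T$ for the corresponding maps.
The \emph{pool} $j\in\{1,\dotsc,L+w-1\}$ consists of the $m$ check sockets at position $j$ and the $m$ variable sockets directed to $j$.

We first reveal the directions and the erasures, and then reveal the matchings one edge at a time.
An unmatched variable socket of a pool is \emph{pending} if its node is not hidden.
Every socket gets an independent label, uniform on $(0,1)$.
The pool $j$ has two \emph{lines} $x_j$ and $y_j$, which start at $1$.
There are two kinds of steps.
\begin{itemize}
\item[(C)] If some socket is pending, take one, say in the pool $j$.
Match it with the unmatched check socket of this pool that has the largest label, and lower $x_j$ to that label.
\item[(V)] Otherwise, take a socket that is the only unmatched socket of its check node, say in the pool $j$.
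Match it with the unmatched variable socket of this pool that has the largest label, and lower $y_j$ to that label.
The node of this variable socket is recovered.
\end{itemize}
Free choices are made by a fixed rule that ignores the labels.
When neither step is possible, the peeling algorithm has terminated.
We then let the chain run on, treating all the remaining variable sockets as pending, so that every pool is eventually emptied.

Given the history, all that is known about the label of an unmatched socket is that it lies below its line.
So these labels are independent, and uniform on $(0,x_j)$ for check sockets and on $(0,y_j)$ for variable sockets.
In particular, every partner is chosen uniformly, and the matchings have the correct law.

Let $E_j$ be the current number of unmatched check sockets in the pool $j$.
We also need two nondecreasing random functions, which do not depend on the steps of the chain.
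\begin{itemize}
\item $H_j(x)$ is the number of check sockets in the pool $j$ that have label below $x$ and whose node has at least two labels below $x$.
\item For $z\in[0,1]^\Z$, call a variable node \emph{$z$-low} if it is erased and each of its sockets has label below $z_k$, where $k$ is the direction of that socket.
Then $S_j(z)$ is the number of sockets in the pool $j$ that belong to $z$-low nodes.
\end{itemize}
Up to the termination, whenever no socket is pending, we have
\begin{equation}\label{eq:id}
\begin{gathered}
E_j=S_j(y),\\
\#\{\text{check nodes at $j$ with exactly one unmatched socket}\}=E_j-H_j(x_j).
\end{gathered}
\end{equation}
Indeed, an erased node is recovered exactly when a line first reaches one of its labels, so the hidden nodes are the $y$-low nodes.
If a check node has not been used in a step (V), its unmatched sockets are those with label below $x_j$.
If it has been used, it has no unmatched socket and at most one label below $x_j$.

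The next theorem is proved in Section~\ref{sec:gen}.
Its square-root form keeps it useful for pools that are almost empty.
\begin{theorem}[Deviation of the Markov chain]\label{thm:dev}
Fix a pool $j$ and $t\ge1$, and put $\eta:=4r\sqrt{wt/m}$.
With probability at least $1-2r(1+\log_2m)e^{-t}$, we have
\begin{align}
\bigl|\sqrt{H_j(x)/m}-\sqrt{xg(x)}\bigr|&\le\eta\quad\text{for all }x\in[0,1],\label{eq:H}\\
\bigl|\sqrt{E_j/m}-\sqrt{x_jy_j}\bigr|&\le\eta\quad\text{at all steps}.\label{eq:E}
\end{align}
For each fixed $z\in[0,1]^\Z$, with probability at least $1-4e^{-t}$, there is $\Phi\in[0,1]$ with
\begin{equation}\label{eq:S}
|\Phi-F(z)_j|\le\eta,\qquad\bigl|\sqrt{S_j(z)/m}-\sqrt{z_j\Phi}\bigr|\le\eta.
\end{equation}
\end{theorem}
We will often use $\eta\ge m^{-1/2}$, and the fact that $\sqrt a-\sqrt b\le d$ with $d\ge0$ implies $a-b\le2d\sqrt a$.

\subsection{Lower bound on the lines}
In this section, we prove Theorem~\ref{thm:bump}.
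We first show that the lines cannot cross a subsolution that has a margin.
\begin{lemma}[Barrier]\label{lem:barrier}
Let $Z\in[0,1]^\Z$ be nonzero and supported on the pools.
Suppose that, for every $j$ with $Z_j>0$, the inequalities \eqref{eq:H}--\eqref{eq:S} hold with $z=Z$ and some $\eta=\eta_j\ge m^{-1/2}$ such that
\begin{equation*}
Z_j\ge100r\eta_j,\qquad T(Z)_j\ge Z_j+100r\eta_j.
\end{equation*}
Then the peeling algorithm fails.
\end{lemma}
\begin{proof}
Fix $j$ with $Z_j>0$, and define $\xi$ by $g(\xi)=Z_j+50r\eta$.
Then $Z_j/r\le\xi\le2Z_j$.
Since $g$ is $r$-Lipschitz, $F(Z)_j\ge\xi+50\eta$.
So $\Phi\ge\xi$ in \eqref{eq:S}, and
\begin{equation}\label{eq:Slow}
\sqrt{S_j(Z)/m}\ge\sqrt{Z_j\xi}-\eta>0.
\end{equation}
By \eqref{eq:id}, it is now enough to show that $y\ge Z$ holds until the termination.

Suppose not, and consider the first step (V) that takes some line $y_j$ below $Z_j$.
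Write $x=x_j$ and $\sigma=\sqrt{E_j/m}$ for the values just before this step.
At that time $y\ge Z$, so \eqref{eq:id} gives $E_j\ge S_j(Z)$ and $E_j>H_j(x)$.
Applying \eqref{eq:E} just after the step gives $\sqrt{xZ_j}\ge\sigma-2\eta$.
Together with \eqref{eq:Slow} and \eqref{eq:H}, this yields
\begin{equation*}
\sqrt{xZ_j}\ge\sqrt{Z_j\xi}-3\eta,\qquad\sqrt{xZ_j}\ge\sqrt{xg(x)}-3\eta.
\end{equation*}
The first inequality gives $\xi-x\le6\eta\sqrt{\xi/Z_j}\le9\eta$.
Hence $x\ge Z_j/(2r)$ and $g(x)\ge Z_j+41r\eta$.
The second inequality gives
\begin{equation*}
g(x)\le Z_j+6\eta\sqrt{Z_j/x}+9\eta^2/x\le Z_j+6\sqrt{2r}\,\eta+\eta\le Z_j+10r\eta,
\end{equation*}
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bump}]
Let $Y$ be the front of Lemma~\ref{lem:front}.
At the constant vector $y_+$, the partial derivatives of $T_{\eps^*}(\cdot)_j$ are nonnegative and sum to $\phi'(y_+)<1$.
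So there are $c\in(0,1/2)$ and $\tau\in(0,y_+/3)$ such that $T_{\eps^*}(\cdot)_j$ is $(1-2c)$-Lipschitz in the maximum norm when its $2w-1$ arguments are within $2\tau$ of $y_+$.
Choose $j_1$ with $Y_{j_1-w}\ge y_+-\tau$.
Put $c_0:=c/(8r)$, and let $I$ be a finite interval containing every $i\le j_1$ with $\bar Y_i>1/(16r^2)$.
Let $M$ be large, and define
\begin{equation*}
s_j:=\min\bigl\{\tau,\;q(1+c)^{(j-j_1-w)_+/w}\bigr\},\qquad
Z^\circ_j:=\begin{cases}Y_j-s_j&\text{if }Y_j\ge2q,\\0&\text{otherwise.}\end{cases}
\end{equation*}
Let $T^\circ$ be the map of any profile that is at least $\eps^*+2Aq$ on $I$ and at least $\eps^*-c_0q$ everywhere.
We claim that
\begin{equation}\label{eq:margin}
Z^\circ_j\ge s_j\quad\text{and}\quad T^\circ(Z^\circ)_j\ge Z^\circ_j+cs_j/2\qquad\text{whenever }Z^\circ_j>0.
\end{equation}
The first inequality is immediate.
For $j\le j_1$, apply Lemma~\ref{lem:abs} with $2q$ in place of $q$.
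Case (b) holds on $I$, and case (c) holds at the other $i\le j_1$.
So $T^\circ(Z^\circ)_j\ge Y_j-q/4=Z^\circ_j+3q/4$.
For $j>j_1$, we use the Lipschitz bound and the inequality $s_k\le(1+c)s_j$ for $|k-j|<w$.
They give
\begin{equation*}
T^\circ(Z^\circ)_j\ge Y_j-(1-2c)(1+c)s_j-rc_0q\ge Z^\circ_j+cs_j/2.
\end{equation*}
This proves \eqref{eq:margin}.
We have $Y_j\le\phi(Y_{j+w})\le Y_{j+w}/2$ when $Y_{j+w}\le1/(2r)$, and $s_j$ grows geometrically until it reaches $\tau$.
Therefore only $O(\log M)$ indices satisfy both $Z^\circ_j>0$ and $s_j<\tau$.

Now put $Z_j:=Z^\circ_{\min\{j-p,\,p'-j\}}$.
Its support lies within $O(\log M)$ of $[p,p']$, so the ends of the chain play no role.
The reflection $j\mapsto p'-j$ of the pools sends the variable position $i$ to $p'-w+1-i$.
Hence \eqref{eq:margin} carries over to $Z$ and $T$ at all pools at distance at least $w$ from $(p+p')/2$.
Near this midpoint, the entries of $Z$ are $y_+-\tau-o(1)$, so the margin there is at least $2c\tau-o(1)$.

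Thus $\min\{Z_j,\,T(Z)_j-Z_j\}$ is at least $cq/2$ at $O(\log M)$ pools of the support, and at least $c\tau/2$ at the others.
Apply Theorem~\ref{thm:dev} with $\eta_j=cq/(200r)$ in the first case, and with $\eta_j=c\tau/(200r)$ in the second.
These choices correspond to $t=\Theta(\log M)$ and $t=\Theta(M)$.
The total probability of the exceptions is
\begin{equation*}
O(\log^2M)\,M^{-\Omega(1)}+O(L\log M)\,e^{-\Omega(M)}=o(1).
\end{equation*}
Lemma~\ref{lem:barrier} completes the proof.
\end{proof}

\subsection{Upper bound on the lines}
In this section, we prove Theorem~\ref{thm:terminal}.
The lines at the termination form an approximate subsolution, which must be small below the threshold.

\begin{proof}[Proof of Theorem~\ref{thm:terminal}]
Here $T=T_{\eps,L}$.
The quantities $S_j(z)$ and $F(z)_j$ depend only on $2w-1$ entries of $z$, and $m\le n^2$.
Take $t=C_1w\log n$ with a large absolute constant $C_1$.
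By the union bound, with probability at least $1-1/n$, the inequalities \eqref{eq:H}--\eqref{eq:S} hold for all pools and all $z\in\{0,1/m,\dotsc,1\}^\Z$.
Assume this event, and consider the state at the termination.
By \eqref{eq:id}, $E_j=S_j(y)=H_j(x_j)$.

Put $\sigma_j:=\sqrt{E_j/m}$, and call the pool $j$ \emph{large} if $\sigma_j\ge2\eta$.
Let $y'_j$ be $y_j$ rounded up to a multiple of $1/m$ if $j$ is a large pool, and let $y'_j:=0$ otherwise.

Let $j$ be large.
From \eqref{eq:H} and $x\le g(x)\le rx$, we get $\eta/\sqrt r\le x_j\le3\sigma_j/2$.
Then \eqref{eq:E} gives $y_j\ge\sigma_j/6$, so $x_j/y_j\le9$.
The same two inequalities give $\sqrt{y_j}\le\sqrt{g(x_j)}+2\eta/\sqrt{x_j}$, and hence
\begin{equation}\label{eq:yup}
y_j\le g(x_j)+8\sqrt r\,\eta.
\end{equation}
A hidden node with a socket in the pool $j$ is $y'$-low, unless it also has a socket in a pool that is not large.
There are at most $2w\cdot4\eta^2m$ nodes of the latter kind, so $E_j\le S_j(y')+8wl\eta^2m$.
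Using \eqref{eq:E}, \eqref{eq:S} with $z=y'$, and $y'_j\le y_j+1/m$, we obtain
\begin{equation*}
\sqrt{x_jy_j}\le\sqrt{y_j\Phi}+6\sqrt{wr}\,\eta.
\end{equation*}
Therefore $x_j\le\Phi+12\sqrt{wr}\,\eta\sqrt{x_j/y_j}\le F(y')_j+37\sqrt{wr}\,\eta$.
Together with \eqref{eq:yup}, this gives
\begin{equation*}
y'_j\le T(y')_j+q/2,\qquad q:=100r^2w\eta=O\bigl(r^3w^2\sqrt{(\log n)/m}\bigr).
\end{equation*}
This inequality is trivial at the remaining indices, where $y'_j=0$.

If $C$ is large enough, then $\eps+Aq<\eps^{(L)}$.
Put $z:=(y'-q)_+$.
By cases (a) and (b) of Lemma~\ref{lem:abs}, $z$ is a subsolution of $T_{\eps+Aq,L}$.
So $z=0$.
Hence $\sigma_j\le6y_j\le6q$ at every large pool, and $\sigma_j<2\eta$ at the others.
We conclude that $E_j\le36q^2m=O(r^6w^4\log n)$ for every $j$.
\end{proof}

\section{Evolution of the moment generating function}\label{sec:gen}
This section proves Theorem~\ref{thm:dev}.
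We begin with a single family of labels under a descending line.

\begin{lemma}\label{lem:count}
Let $N(p)$ be the number of points below $p$ among $k$ independent uniform points of $(0,1)$, and let $t\ge1$.
With probability at least $1-2(1+\log_2k)e^{-t}$, we have $|\sqrt{N(p)}-\sqrt{kp}|\le3\sqrt t$ for all $p\in[0,1]$.
\end{lemma}
\begin{proof}
When the line moves from $p$ down to $p'$, each point below it survives with probability $p'/p$.
So, given the history down to $p$, the moment generating function evolves as
\begin{equation*}
\E\bigl[e^{\lambda'N(p')}\bigr]=e^{\lambda N(p)},\qquad
\lambda=\log\Bigl(1-\frac{p'}p+\frac{p'}pe^{\lambda'}\Bigr).
\end{equation*}
This is the one-type case of the recursion in~\cite{mw}.
It preserves $p(e^\lambda-1)$.
Hence, for $s>-p_0$, the process $(1+s/p)^{N(p)}$ is a martingale as $p$ decreases from $1$ to $p_0$.
Its initial value is $(1+s)^k\le e^{ks}$.
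By the maximal inequality, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:ville}
N(p)\log(1+s/p)\le ks+t\qquad\text{for all }p\in[p_0,1].
\end{equation}
Let $p\in[p_0,2p_0]$ and $s:=\sqrt{tp_0/k}$.
Since $1/\log(1+u)\le1/u+1/2$ for $u>0$, the inequality \eqref{eq:ville} gives
\begin{equation*}
N(p)\le(ks+t)(p/s+1/2)\le kp+2\sqrt{tkp}+t.
\end{equation*}
If $kp_0>t$, we also use \eqref{eq:ville} with $-s$ in place of $s$.
Since $-\log(1-u)\le u/(1-u)$, it gives
\begin{equation*}
N(p)\ge(ks-t)(p/s-1)\ge kp-3\sqrt{tkp}.
\end{equation*}
If $kp_0\le t$, then $\sqrt{kp}\le\sqrt{2t}$ and no lower bound is needed.
In both cases, the claim holds on $[p_0,2p_0]$.
Take the union over $p_0=2^h/k$ with $0\le h\le\log_2k$.
For $p\le1/k$, the claim follows from $N(p)\le N(1/k)\le4t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dev}]
We first prove \eqref{eq:E}.
Let $P_k$ be the value of $x_jy_j$ when $E_j=k$.
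It is defined for every $k\in\{0,\dotsc,m\}$, because the chain is never stopped.
The step from $k$ to $k-1$ multiplies exactly one of the two lines by the maximum of $k$ independent uniform variables.
So the moment generating function of $\log P_k$ evolves as
\begin{equation*}
\E\bigl[P_{k-1}^\lambda\bigm|\text{history before the step}\bigr]=P_k^\lambda\,\frac k{k+\lambda},\qquad\lambda\ge0.
\end{equation*}
The factor does not depend on the kind of the step, on its time, or on the other pools.
Hence the ratios $P_{k-1}/P_k$ are independent, and $P_{m-1}>\dots>P_0$ are distributed as the order statistics of $m$ uniform points.
For these points, $N(P_k)=k$.
So Lemma~\ref{lem:count} gives \eqref{eq:E} with the error $3\sqrt{t/m}$.

Next we prove \eqref{eq:H}.
Let $N_h(x)$ be the number of check nodes at $j$ whose $h$-th smallest label is below $x$.
Then $H_j=2N_2+N_3+\dots+N_r$ and $\E[H_j(x)]=mxg(x)$.
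After a monotone change of variable, each $N_h$ is a process as in Lemma~\ref{lem:count} with $k=m/r$.
Apply the lemma to these $r-1$ processes.
The triangle inequality for the Euclidean norm then gives $|\sqrt{H_j(x)}-\sqrt{mxg(x)}|\le3\sqrt{rt}$ for all $x$.
In total, the lemma has been used $r$ times.

It remains to prove \eqref{eq:S}.
For a variable socket $a$, let $i(a)$ be its position and $j(a)$ its direction.
Put
\begin{equation*}
\Phi:=\frac1m\sum_{a\,:\,j(a)=j}\eps_{i(a)}\prod_{a'}z_{j(a')},
\end{equation*}
where $a'$ runs over the other $l-1$ sockets of the node of $a$.
Given the directions, $S_j(z)$ is a sum of independent variables in $[0,l]$ with total mean $\mu:=mz_j\Phi$.
So its moment generating function is at most $\exp\{\mu(e^{l\lambda}-1)/l\}$.
The Chernoff bound and the inequality $u\log(u/v)-u+v\ge(\sqrt u-\sqrt v)^2$ give $|\sqrt{S_j(z)}-\sqrt\mu|\le\sqrt{lt}$ with probability at least $1-2e^{-t}$.

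The quantity $m\Phi$ is a function of $w$ independent uniform permutations of $m$ sockets, and a transposition changes it by at most $2l$.
By Azuma's inequality, $|m\Phi-\E[m\Phi]|\le2l\sqrt{2wmt}$ with probability at least $1-2e^{-t}$.
If the directions were independent, the mean would be $mF(z)_j$.
The law of the $l$ directions of one node is within total variation distance $l^2/m$ of the independent law, by the comparison of sampling with and without replacement.
Hence $|\E[\Phi]-F(z)_j|\le wl^2/m$.
These two bounds give $|\Phi-F(z)_j|\le\eta$ if $wl^2\le m$.
Otherwise $\eta\ge1$, and there is nothing to prove.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:sparse}}\label{apx:sparse}
Put $\theta:=8rD/M$.
We may assume $wM\theta^{3/2}\le1/2$, since otherwise the claimed bound exceeds $1$.
In particular, $\theta<1$ and $D\le m/2$.

List the nodes of a stopping set by position, and cut the list wherever two consecutive positions differ by $w$ or more.
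The pieces use disjoint pools, so each piece is a stopping set.
There are at most $n(wM)^{s-1}$ possible pieces of size $s$.

Condition on the directions, and fix a $D$-sparse piece that has $k_j$ sockets in the pool $j$.
Match these sockets one at a time.
If no check node is hit exactly once, then at least $\lceil k_j/2\rceil$ of them land on a check node that has been hit before.
Each does so with conditional probability at most $2rD/m$.
So this event has probability at most $2^{k_j}(2rD/m)^{\lceil k_j/2\rceil}\le\theta^{\lceil k_j/2\rceil}$, independently over the pools.
Since $\sum_jk_j=ls\ge3s$, the probability in the lemma is at most
\begin{equation*}
\sum_{s\ge1}n(wM)^{s-1}\theta^{\lceil3s/2\rceil}\le LM\theta^2+2wLM^2\theta^3\le4w^2(8rD)^3\frac LM.
\end{equation*}

\section{Proofs of Lemmas~\ref{lem:abs} and~\ref{lem:front}}\label{apx:det}
\begin{proof}[Proof of Lemma~\ref{lem:abs}]
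Since $g$ is increasing and $r$-Lipschitz, it is enough to show that
$\eps'_i\bar z_i^{\,l-1}\ge\eps_i\bar y_i^{\,l-1}-q/(8r)$ for each $i$.
This is clear in case (a).
Write $b=\bar y_i$.
By convexity, $\bar z_i^{\,l-1}\ge(b-q)_+^{l-1}\ge b^{l-1}-rb^{l-2}q$.
Hence
\begin{equation*}
\eps'_i\bar z_i^{\,l-1}-\eps_ib^{l-1}\ge(\eps'_i-\eps_i)b^{l-1}-rb^{l-2}q.
\end{equation*}
If $b\le1/(16r^2)$, then in cases (b) and (c) each of the two terms on the right is at least $-q/(16r)$, because $l\ge3$.
If $b>1/(16r^2)$, we are in case (b).
Then $(\eps'_i-\eps_i)b\ge rq$, and the right side is nonnegative.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:front}]
The \emph{running maximum} $j\mapsto\sup_{k\le j}y_k$ of a subsolution $y$ of $T_\eps$ is a supremum of shifts of $y$.
So it is a nondecreasing subsolution.
Each of the two limits $b$ of a nondecreasing subsolution satisfies $b\le\phi(b)$, so either $b=0$ or $b>1/(2r)$.

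For large $L$, take a nonzero fixed point of $T_{\eps,L}$ with $\eps=\eps^{(L)}+1/L$.
It is a finitely supported subsolution of $T_\eps$.
Shift its running maximum so that $0$ is the first index at which it exceeds $1/(2r)$.
Along a subsequence, these vectors converge pointwise as $L\to\infty$.
The limit $Y$ is a nondecreasing subsolution of $T:=T_{\eps^*}$ with $Y_{-1}\le1/(2r)\le Y_0$.
So its left limit is $0$, and its right limit $b$ lies in $[y_-,y_+]$.

Suppose that $b=y_-$.
At the constant vector $y_-$, the derivative of $T(y)_j$ with respect to $y_{j+d}$ is $\phi'(y_-)k_d$, where $k_d:=(w-|d|)_+/w^2$.
Since $\phi'(y_-)>1$, there are $c>0$ and $\tau\in(0,y_+-y_-)$ such that this derivative is at least $(1+c)k_d$ when the arguments are within $\tau$ of $y_-$.
Let $\psi_j:=\cos(\pi j/2h)$ for $|j|\le h$, and $\psi_j:=0$ otherwise.
If $h\ge w$ is large, then for $|j|\le h$,
\begin{equation*}
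\sum_dk_d\psi_{j+d}\ge\psi_j\sum_dk_d\cos(\pi d/2h)\ge\frac{\psi_j}{1+c}.
\end{equation*}
Choose $p$ with $Y_{p-h-w}\ge y_--\tau/2$.
Then $(Y_j+\tau\psi_{j-p})_j$ is a subsolution, and its maximum exceeds $y_-$.
Replacing $Y$ by the running maximum of this vector, we may assume that $b>y_-$.

Finally, put $Y'_j:=\sup_{t\ge0}T^t(Y)_{j-tw}$.
This is a nondecreasing subsolution bounded by $y_+$.
Its right limit is at least $\sup_t\phi^t(b)=y_+$.
Since $T^t(Y)_{j-tw}\le\phi^t(Y_j)$, we have $Y'_j=Y_j$ whenever $Y_j<y_-$.
So the left limit of $Y'$ is $0$.
\end{proof}

\section{Analysis of the threshold for large $w$}\label{apx:sat}
In this section, we prove Theorem~\ref{thm:sat}.
We construct a stationary front at $\eM$, and show that it can be translated continuously up to an exponentially small error.
Exponentially small lattice effects of this kind are familiar for discretized analytic flows~\cite{fs}.

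Write $\eps=\eM$, $F=F_\eps$, $T=T_\eps$ and $U(y):=G(y)-\eps y^l/l$.
Since $G(1)=1/r$, we have $\eps\le l/r$.
The function $U$ is nonnegative and has a positive zero.
Its derivative has the sign of $y-\phi(y)$, and is positive near $0$.
Hence $\phi(y)>y$ somewhere, so $\eM>\eu$, and the zeros of $U$ are exactly $0$ and $y_+$.

\begin{lemma}\label{lem:stat}
The map $T$ has a nondecreasing fixed point with limits $0$ and $y_+$.
\end{lemma}
\begin{proof}
Iterate $T$ from the vector that equals $0$ for $j<0$ and $y_+$ for $j\ge0$.
Every iterate $y$ is nondecreasing, and equals $0$ far to the left and $y_+$ far to the right.
So $\mathcal U(y):=\sum_j[G(y_j)-\eps\bar y_j^{\,l}/l]$ is a finite sum.
By Jensen's inequality and telescoping, $\mathcal U(y)\ge\sum_jU(y_j)-w$.

Let $y'=T(y)$, so that $G'(y'_j)=F(y)_j$.
Since $G''\ge1/r$ and $u\mapsto u^l$ is convex,
\begin{align*}
G(y_j)-G(y'_j)&\ge F(y)_j(y_j-y'_j)+(y_j-y'_j)^2/(2r),\\
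\frac\eps l\sum_j\bigl((\bar y'_j)^l-\bar y_j^{\,l}\bigr)&\ge\sum_jF(y)_j(y'_j-y_j).
\end{align*}
Hence $\mathcal U(y)-\mathcal U(y')\ge\|y-y'\|_2^2/(2r)$.
Along the iteration, therefore, $\|T(y)-y\|_2\to0$ and $\sum_jU(y_j)$ stays bounded.

Shift each iterate so that it first reaches $y_+/2$ at the index $0$, and pass to a pointwise limit along a subsequence.
The limit is a nondecreasing fixed point, and $\sum_jU(y_j)<\infty$ by Fatou's lemma.
So its two limits are zeros of $U$, one on each side of $y_+/2$.
\end{proof}

Put $K:=\lfloor w/(100r^3)\rfloor$ and $\rho:=2\cdot3^{-K}$.
We may assume $K\ge2$, since otherwise Theorem~\ref{thm:sat} is trivial.

\begin{lemma}\label{lem:family}
There are vectors $Y^p\in[0,1]^\Z$, $p\in\mathbb R$, with $\|T(Y^p)-Y^p\|_\infty\le12r^3\rho$.
Each entry $Y^p_j$ is continuous in $p$, and tends to $0$ as $p\to-\infty$ and to $y_+$ as $p\to\infty$.
\end{lemma}
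\begin{proof}
Let $y$ be the fixed point of Lemma~\ref{lem:stat}, and put $a_j:=1-F(y)_j$ and $b_j:=\bar y_j$.
These numbers lie in $[0,1]$, and
\begin{equation}\label{eq:ab}
a_j=1-\frac\eps w\sum_{d=0}^{w-1}b_{j-d}^{\,l-1},\qquad
b_j=1-\frac1w\sum_{d=0}^{w-1}a_{j+d}^{\,r-1}.
\end{equation}
With $\nabla u_j:=u_{j+1}-u_j$, it follows that
\begin{equation*}
\nabla a_j=-\frac\eps w\bigl(b_{j+1}^{\,l-1}-b_{j+1-w}^{\,l-1}\bigr),\qquad
\nabla b_j=-\frac1w\bigl(a_{j+w}^{\,r-1}-a_j^{\,r-1}\bigr).
\end{equation*}
Consider a monomial of degree $d$ in shifts of $a$ and $b$.
By the product rule, its difference is a combination of such monomials of degree at most $d+r$, and the absolute values of the coefficients sum to at most $2d/w$.
By induction, $|\nabla^ka_j|$ and $|\nabla^kb_j|$ are at most $(2rk/w)^k$ for all $k\ge1$.

For a sequence $u$, let $(I_\zeta u)_j:=\sum_{k<K}\binom\zeta k\nabla^ku_j$.
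This is the polynomial in $\zeta$ of degree less than $K$ that equals $u_{j+\zeta}$ at $\zeta=0,\dotsc,K-1$.
For $u\in\{a,b\}$ and complex $|\zeta|\le4K$,
\begin{equation}\label{eq:disc}
|(I_\zeta u)_j-u_j|\le\sum_{k\ge1}\frac{(5K)^k}{k!}\Bigl(\frac{2rk}w\Bigr)^k\le\sum_{k\ge1}\Bigl(\frac e{10r^2}\Bigr)^k\le\frac{0.3}{r^2}.
\end{equation}
Let $h\le r$ and $f(\zeta):=(I_\zeta u)_j^h$.
Then $|f|\le1.1$ on this disc, and $(I_\zeta(u^h))_j$ interpolates $f$ at $0,\dotsc,K-1$.
For $s\in[0,1]$, the Lagrange remainder formula and Cauchy's estimate with radius $3K$ give
\begin{equation*}
\bigl|f(s)-(I_s(u^h))_j\bigr|\le\max_{[0,K]}|f^{(K)}|\le\frac{1.1\,K!}{(3K)^K}\le\rho.
\end{equation*}
The operator $I_s$ is linear, commutes with shifts and fixes constants.
So $a^s:=I_sa$ and $b^s:=I_sb$ satisfy both equations in \eqref{eq:ab} up to an error $\rho$.

We next bring $a^s$ into $[0,1]$.
Since $a_j\ge1-\eps\ge1/r$, the bound \eqref{eq:disc} gives $a^s_j>0$ and $\mu:=\sup_j(a^s_j-1)_+\le0.3/r^2$.
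The second equation gives $b^s_j\ge-(1.1r\mu+\rho)$.
The first equation and $l\ge3$ then give
\begin{equation*}
\mu\le(1.1r\mu+\rho)^2+\rho\le3\mu/4+2\rho.
\end{equation*}
So $\mu\le8\rho$.
Put $\hat a_j:=\min\{a^s_j,1\}$ and $Y^s_j:=1-\hat a_j^{\,r-1}$.
The two approximate equations give, in turn,
\begin{equation*}
|\bar Y^s_j-b^s_j|\le10r\rho,\qquad
|F(Y^s)_j-(1-\hat a_j)|\le12r^2\rho,\qquad
|T(Y^s)_j-Y^s_j|\le12r^3\rho.
\end{equation*}
Since $Y^0_j=y_j$ and $Y^1_j=y_{j+1}$, the rule $Y^{k+s}_j:=Y^s_{j+k}$ for $k\in\Z$ defines a continuous family.
It has the stated limits, because all the differences of $a$ vanish at $\pm\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
Put $q:=16r^3\rho$, so that $Aq\le2000\,r^6\exp\{-w/(100r^3)\}$.
Suppose that $T_{\eps',L}$ has a nonzero fixed point $y$ for some $L$ and some $0\le\eps'\le\eM-Aq$.
Its maximum $b$ satisfies $b\le\phi(b)$, so $q<1/(2r)<b\le y_+$.
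Hence $z:=(y-q)_+$ is nonzero, finitely supported, and smaller than $y_+$.
By Lemma~\ref{lem:abs}, $T(z)_j\ge z_j+7q/8$ on the support of $z$.

Let $p$ be the largest number such that $Y^p_j\le z_j$ for some $j$ in this support.
It exists by Lemma~\ref{lem:family}.
By continuity, $Y^p\ge z$ everywhere, with equality at $j$.
Then
\begin{equation*}
z_j=Y^p_j\ge T(Y^p)_j-12r^3\rho\ge T(z)_j-12r^3\rho\ge z_j+2r^3\rho,
\end{equation*}
which is a contradiction.
So $\eps^{(L)}\ge\eM-Aq$ for every $L$.
\end{proof}

\section{Proofs of Corollaries~\ref{cor:exp} and~\ref{cor:cap}}\label{apx:cor}
\begin{proof}[Proof of Corollary~\ref{cor:exp}]
The hypothesis implies $w\ge2$, and the condition on the rate is $L\ge l(w-1)/(r\gamma)$.
For the upper bound, take the least such $L$, and take $M$ to be the least multiple of $rw$ above $C'\gamma^{-2}\log(1/\gamma)$.
If the constant $C'$ is large, Theorem~\ref{thm:success} gives $\PB(\eps^*-\gamma)\to0$.

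For the lower bound, suppose that the rate condition holds and that $M\le c'\gamma^{-2}\log(1/\gamma)$.
If $\gamma$ is small, then $L\ge M^{1/3}$.
Let $c$ be the constant of Theorem~\ref{thm:failure} for $\alpha=1/3$, and take $c':=c^2$.
Then $\gamma\le c\sqrt{(\log M)/M}$ for small $\gamma$.
Hence there is a constant $M_0$ such that $\PB(\eps^*-\gamma)>\delta$ whenever $M\ge M_0$.

For $M<M_0$, choose $k$ with $k>(k+w-1)l/r$.
As $\gamma\to0$ we have $L\to\infty$, so with probability tending to $1$ some $k$ consecutive positions are erased completely.
These bits outnumber their check nodes, and the algorithm fails.
Therefore $\PB(\eps^*-\gamma)\le\delta$ forces $M>c'\gamma^{-2}\log(1/\gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cap}]
We first show that, for $l\ge4$,
\begin{equation}\label{eq:map}
\eM\ge\frac lr\Bigl(1-\frac l2\,e^{1-l/2}\Bigr).
\end{equation}
With $u=1-y$, direct integration gives
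\begin{equation*}
rG(y)=1-u-(r-1)u\bigl(1-u^{1/(r-1)}\bigr)\ge\Psi(u):=1-u-u\log(1/u).
\end{equation*}
The function $\Psi$ is decreasing, and $\Psi(u)\ge(1-u)^2/2$.
There are three cases.
\begin{itemize}
\item If $u\ge(\log2)/(l-2)$, then $(1-u)^{l-2}\le1/2$, so $\Psi(u)\ge y^l$.
\item If $e^{1-l/2}\le u<(\log2)/(l-2)$, then $\Psi(u)\ge1-lu/2\ge e^{-lu}\ge y^l$.
\item If $u<e^{1-l/2}$, then $\Psi(u)\ge1-\frac l2e^{1-l/2}$.
\end{itemize}
This proves \eqref{eq:map}.

Now take $l/r=1-R$ with $l=\Theta(\log(1/\gamma))$, and take $w=\Theta(r^3\log(1/\gamma))$.
For large enough constants, \eqref{eq:map} and Theorem~\ref{thm:sat} give $\eps^*\ge1-R-\gamma/2$.
Take $L=\lceil w/\gamma\rceil$, so that the design rate is at least $R-\gamma$.
Finally, take $M=\gamma^{-2}\,\mathrm{polylog}(1/\gamma)$ to be a multiple of $rw$ with $Cr^6w^2\sqrt{(\log n)/M}\le\gamma/2$.
Theorem~\ref{thm:success} then gives the claim.
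\end{proof}

\end{document}
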